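\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gr}{\mathfrak r}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\pagestyle{plain}

\title{On the Eigenspaces and Stabilizers of modular reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite groups generated by pseudo-reflections in characteristic $p$, with no assumption on the ring of invariants. We show that the maximal $\zeta$-eigenspaces of elements of such a group are conjugate, that their dimension is the number of Kac-Peterson degrees divisible by the order of $\zeta$, and that their normalizers act on them as reflection groups. This extends theorems of Springer and Lehrer-Springer to all modular reflection groups. It also removes the hypothesis of polynomial invariants from the cyclic sieving formula of Broer, Reiner, Smith and Webb. In addition, we show that Steinberg's theorem on stabilizers always holds up to a $p$-group, even for nonlinear actions on regular local rings.
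\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The subject of this paper is the class of finite linear groups generated by reflections. A reflection will mean an invertible linear map whose fixed space is a hyperplane, so transvections are allowed. Over $\C$, much of the structure of these groups is governed by three theorems. Steinberg \cite{St1} proved that the stabilizer of a vector is again a reflection group. Springer \cite{Sp} proved that the maximal $\zeta$-eigenspaces of elements of the group are all conjugate, and computed their dimension. Lehrer and Springer \cite{LS1,LS2} proved that the normalizer of a maximal eigenspace acts on it as a reflection group, the regular case being due to \cite{DL,L}.

\medskip
\noindent
The usual proofs rest on the fact that the invariants form a polynomial algebra. When the characteristic divides the order of the group, this often fails, even for irreducible groups \cite{KM}. The modular theory has accordingly taken polynomial invariants as a hypothesis. Under it, Serre \cite{Se} proved Steinberg's theorem, and Reiner, Stanton and Webb \cite{RSW} extended Springer's theory of regular elements. Broer, Reiner, Smith and Webb \cite{BRSW} took up the problem of removing the hypothesis. They did so for Chevalley's theorem on coinvariants, but their results of Springer type require either polynomial invariants or a Noether normalization with a special fiber. As far as we know, it has remained open what survives of the three theorems for an arbitrary modular reflection group.

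\medskip
\noindent
Our purpose is to answer this question. The theorems of Springer and of Lehrer-Springer stated above hold for every finite reflection group in every characteristic, provided that one uses the degrees of the generalized invariants of Kac and Peterson. Steinberg's theorem is known to fail in general, and we show that it can fail only by a $p$-group. The latter result holds for actions on regular local rings, including those of mixed characteristic. No classification is used, and the groups need not be irreducible.

\section{Background and Statement of Results}

\noindent
Fix an algebraically closed field $k$ of characteristic $p>0$. Let $V$ be a $k$-vector space of dimension $n$, and let $G \subset \GL(V)$ be a finite group generated by reflections. Write $S = k[V]$, with the action $(gf)(v) = f(g^{-1}v)$, and let $\gm \subset S$ be the ideal of the origin. For each reflection $s \in G$, choose a linear form $\alpha_s$ defining its fixed hyperplane. The divided difference operator of $s$ is:
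\[ \Delta_s : S \longrightarrow S, \qquad \Delta_s(f) = \frac{s(f)-f}{\alpha_s}. \]
Kac and Peterson \cite{KP} introduced the ideal of {\em generalized invariants}:
\[ J = \{ f \in S \, | \, \Delta_{s_1} \cdots \Delta_{s_m}(f) \in \gm \ \text{ for all } m \geq 0 \text{ and all } s_1, \ldots, s_m \}. \]
It is generated by a regular sequence of homogeneous elements $\sigma_1, \ldots, \sigma_n$ (see \cite{K,KP,NNS}, or Claim \ref{regular}). We call the integers $d_i = \deg \sigma_i$ the {\em degrees} of $G$. The $\sigma_i$ cannot in general be chosen invariant, but $G$ acts trivially on $J/\gm J$.

\medskip
\noindent
We state our main theorem for cosets of $G$. An element of $\GL(V)$ that normalizes $G$ permutes the operators $\Delta_s$ up to scalars, so it acts on $J/\gm J$. We write $V^h$ for the fixed space of $h$.

\begin{thm} \label{main}
Let $\gamma \in \GL(V)$ normalize $G$ and have finite order prime to $p$. Let $E$ be maximal under inclusion among the spaces $V^h$, $h \in G\gamma$. Let $N \subseteq G$ be the setwise stabilizer of $E$, and $C \subseteq N$ its pointwise stabilizer. Then:
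\begin{enumerate}
\item[(a)] $\dim E = \dim (J/\gm J)^{\gamma}$, and all such maximal spaces are conjugate under $G$.
\item[(b)] Two points of $E$ that are conjugate under $G$ are conjugate under $N$.
\item[(c)] The group $N/C \subset \GL(E)$ is generated by reflections.
\end{enumerate}
\end{thm}

\noindent
Now let $\zeta \in k^\times$ have finite order $d$, which is necessarily prime to $p$. Write $V(g,\zeta)$ for the $\zeta$-eigenspace of $g$, and set $a(d) = \#\{ i \, | \, d \text{ divides } d_i \}$. The $p'$-part of a positive integer is its largest divisor prime to $p$.

\begin{thm} \label{springer}
The maximal spaces among the $V(g,\zeta)$, $g \in G$, are conjugate and have dimension $a(d)$. If $E$ is one of them, then $N/C$ is a reflection group on $E$. Its degrees have the same $p'$-parts, counted with multiplicity, as those $d_i$ that are divisible by $d$. In particular, $|N/C|$ and $\prod_{d | d_i} d_i$ have the same $p'$-part.
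\end{thm}

\noindent
Following \cite{RSW}, call $c \in G$ {\em $\zeta$-regular} if $V(c,\zeta)$ contains a nonzero vector with trivial stabilizer.

\begin{corr} \label{sieving}
Let $c \in G$ be $\zeta$-regular. Then:
\begin{enumerate}
\item[(a)] $\dim V(c,\zeta) = a(d)$, every $\zeta$-regular element is conjugate to $c$, and the centralizer of $c$ acts faithfully on $V(c,\zeta)$ as a reflection group.
\item[(b)] Let $L \subseteq G$ be any subgroup, and let $\hat\zeta \in \C$ be a root of unity of order $d$. The quotient of Hilbert series $\Hilb(S^L,t)/\Hilb(S^G,t)$ has no pole at $t = \hat\zeta$. Its value there is the number of fixed points of $c$ on $L \backslash G$.
\end{enumerate}
\end{corr}

\begin{remark}
When $S^G$ is polynomial, part (b) is the cyclic sieving formula of \cite[Section 1.2]{BRSW}, which settled a conjecture from \cite{RSW}. In that case the quotient of Hilbert series is a polynomial. In general we treat it as a rational function. Note also that Theorem \ref{springer} makes no assertion about the $p$-parts of the degrees of $N/C$.
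\end{remark}

\noindent
We turn to stabilizers. Let $B$ be a regular local ring and $G$ a finite group of automorphisms of $B$. The inertia group of a prime $\gp \subset B$ is:
\[ G_\gp = \{ g \in G \, | \, g(f) - f \in \gp \text{ for all } f \in B \}. \]
Let $G_\gp^\circ$ be the subgroup generated by the groups $G_\gq$, where $\gq$ runs over the primes of height one contained in $\gp$. It is normal in $G_\gp$. We say that $G$ is {\em generated by reflections} if it is generated by the inertia groups of the primes of height one.

\begin{thm} \label{steinberg}
Let $B$ be a regular local ring of residue characteristic $p>0$. Let $G$ be a finite group of automorphisms of $B$ generated by reflections, and assume that $B$ is a finite $B^G$-module. Then $G_\gp/G_\gp^\circ$ is a $p$-group for every prime $\gp \subset B$.
\end{thm}

\noindent
Taking $B = S_\gm$, and for $\gp$ the ideal of a linear subspace, we obtain:

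\begin{corr} \label{linear}
Let $G \subset \GL(V)$ be a finite group generated by reflections. In the pointwise stabilizer of any subspace of $V$, the reflections generate a subgroup whose index is a power of $p$.
\end{corr}

\begin{remark}
For Weyl groups acting on a Cartan subalgebra, this corollary goes back to Steinberg's work on torsion primes \cite{St2}. The index need not be $1$, as the example in the last section shows.
\end{remark}

\section{Divided Differences and Generalized Invariants}

\noindent
In this section and the next, $B$ and $G$ are as in Theorem \ref{steinberg}. We write $\gm$ for the maximal ideal of $B$, and $n$ for its dimension. Notice that $G$ acts trivially on the residue field.

\medskip
\noindent
Each prime $\gq$ of height one has a generator $\alpha$. For each $s \neq 1$ in $G_\gq$, we get a $B^G$-linear operator $\Delta = (s-1)/\alpha$ on $B$. The letter $\Delta$ will denote any one of these operators, with $s$ and $\alpha$ understood.

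\begin{defn}
A $\Delta$-module is a $B$-module $M$ with an additive endomorphism for each of the operators $\Delta$, denoted by the same letter, such that:
\[ \Delta(fm) = \Delta(f)\, m + s(f)\, \Delta(m), \qquad f \in B, \ m \in M. \]
The ring $B$ is a $\Delta$-module, and its $\Delta$-submodules are called stable ideals.
\end{defn}

\noindent
Let $J$ be the set of elements of $\gm$ that remain in $\gm$ under all composites of the operators $\Delta$. The product rule shows that $J$ is an ideal, so it is the largest proper stable ideal. The ideal generated by $\gm \cap B^G$ is stable, and it is $\gm$-primary because each $f \in \gm$ is a root of $\prod_g (T - gf)$. Hence $J$ contains $\gm \cap B^G$, and $B/J$ has finite length. We denote this length by $D$.

\medskip
\noindent
The formula $s(f) = f + \alpha \Delta(f)$ shows that $G$ preserves $J$ and acts trivially on $J/\gm J$. It also shows that $JM$ is a $\Delta$-submodule of any $\Delta$-module $M$.

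\medskip
\noindent
The next lemma is an ungraded form of an argument used by Kac \cite{K} for the cohomology of flag varieties, which consists in applying divided differences to a relation. A detailed account of that argument, and of the deduction of Claim \ref{regular}, is given by Kitchloo \cite[Section 6]{Ki}.

\begin{lemma} \label{free}
Let $M$ be a $\Delta$-module, not necessarily finitely generated, with $JM=0$. Then any lift of a basis of $M/\gm M$ is a basis of $M$ over $B/J$.
\end{lemma}
\begin{proof}
Let $\{ m_i \}$ be such a lift. It generates $M$, since $\gm$ acts nilpotently. Let $I \subseteq \gm$ be the ideal generated by the coefficients of all relations $\sum f_i m_i = 0$. It is enough to show that $I$ is stable, for then $I \subseteq J$.

Fix a relation and an operator $\Delta$, and write $\Delta(m_i) = \sum_j a_{ij} m_j$. Applying $\Delta$ to the relation gives another relation, so that for all $j$:
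\[ \Delta(f_j) + \sum_i \big( f_i + \alpha \Delta(f_i) \big) \, a_{ij} \in I. \]
If $I'$ is the ideal generated by $I$ and the $\Delta(f_j)$, this says $I' \subseteq I + \alpha I'$. Nakayama's lemma gives $I' = I$. Thus $\Delta$ takes the generators of $I$ into $I$, and the product rule shows that $I$ is stable.
\end{proof}

\begin{claim} \label{regular}
The ideal $J$ is generated by a regular sequence of length $n$.
\end{claim}
\begin{proof}
By Lemma \ref{free}, $J/J^2$ is free over $B/J$. Vasconcelos \cite{V} proved that a proper ideal of finite projective dimension in a Noetherian local ring is generated by a regular sequence if it has this property. The length of the sequence is $n$ because $J$ is $\gm$-primary.
\end{proof}

\begin{claim} \label{lower}
The $p'$-part of $|G|$ divides $D$.
\end{claim}
\begin{proof}
Let $L \subseteq G$ be a Sylow subgroup for a prime other than $p$. Since $L$ acts trivially on $J/\gm J$, averaging gives generators $\sigma = (\sigma_1, \ldots, \sigma_n)$ of $J$ that lie in $B^L$. The ring $B^L$ is a Noetherian local domain with the same residue field as $B$, and $B$ is a finite $B^L$-module of rank $|L|$. Since $\sigma$ is regular on $B$, the length $D$ equals the multiplicity $e(\sigma; B)$. By \cite[Theorem 14.8]{Ma}, we have $e(\sigma;B) = |L| \, e(\sigma; B^L)$.
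\end{proof}

\section{The inertia groups}

\noindent
For a prime $\gp$, the group $G_\gp^\circ$ acts on $B_\gp$ and is generated by reflections. The finiteness hypothesis is inherited, because $\gp$ is the only prime of $B$ above its contraction to the $G^\circ_\gp$-invariants. So the previous section provides an ideal $J_\gp \subset B_\gp$ of finite colength $D_\gp$. We compare $D$ with $D_\gp$ by specializing from $\gp$ to $\gm$.

\begin{lemma} \label{specialize}
Let $\gp \neq \gm$ be a prime and let $\gr = \gp \cap B^G$. Let $p^b$ be the inseparable degree of the residue field $\kappa(\gp)$ over $\kappa(\gr)$. Then $D$ divides $p^b \, [G:G_\gp] \, D_\gp$.
\end{lemma}
\begin{proof}
For each conjugate $\gp'$ of $\gp$, let $I_{\gp'} = J_{\gp'} \cap B$. This ideal is $\gp'$-primary and contains $\gr$. The group $G$ permutes these ideals, so it preserves their intersection $I$.

We show that $I$ is stable. Take $f \in I$ and $\Delta = (s-1)/\alpha$. If $\alpha \in \gp'$, then $\Delta$ is one of the operators defining $J_{\gp'}$, so $\Delta(f) \in I_{\gp'}$. If $\alpha \notin \gp'$, the same conclusion follows from $\alpha \Delta(f) = s(f) - f \in I_{\gp'}$, since $I_{\gp'}$ is primary.

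Thus $B/I$ is a $\Delta$-module. The primes above $\gr$ are the conjugates of $\gp$, and their number times the separable degree of $\kappa(\gp)$ over $\kappa(\gr)$ equals $[G:G_\gp]$ (see \cite[Chapter V, \S 2.2]{Bo}). So the rank of $B/I$ over $B^G/\gr$ is:
\[ r = p^b \, [G:G_\gp] \, D_\gp. \]

Since $B/\gp$ is a Noetherian local domain and not a field, it is dominated by a discrete valuation ring $\mathcal O$. Let $K$ be the residue field of $\mathcal O$. The quotient of $(B/I) \otimes_{B^G} \mathcal O$ by its $\mathcal O$-torsion is free of rank $r$ over $\mathcal O$. Tensoring it with $K$ gives a $K$-vector space $M$ of dimension $r$. This is a $\Delta$-module on which $B$ and the operators $\Delta$ act $K$-linearly. It is annihilated by $\gm \cap B^G$, and hence by a power of $J$.

By Lemma \ref{free}, each layer $M' = J^iM/J^{i+1}M$ is free over $B/J$. A composition series of $B/J$ therefore filters $M'$ by $D$ copies of the $K$-vector space $M'/\gm M'$. It follows that $D$ divides $r$.
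\end{proof}

\begin{corr} \label{order}
$D$ divides $|G|$, and the quotient is a power of $p$.
\end{corr}
\begin{proof}
If $B$ is a field, then $D = |G| = 1$. Otherwise take $\gp = 0$ in Lemma \ref{specialize}, so that $p^b = D_\gp = |G_\gp| = 1$, and use Claim \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steinberg}]
We may assume $\gp \neq \gm$. By Corollary \ref{order} applied to $B_\gp$, the integer $D_\gp$ divides $|G_\gp^\circ|$. Claim \ref{lower} and Lemma \ref{specialize} now show that the $p'$-part of $|G|$ divides $p^b \, |G|/[G_\gp : G_\gp^\circ]$. So $[G_\gp : G_\gp^\circ]$ has no prime factor other than $p$.
\end{proof}

\begin{remark}
In the linear case $B = S_\gm$, the ideal $J$ is the extension of the homogeneous ideal of Section 2, and the two quotient rings agree. So Lemma \ref{free} applies to $\Delta$-modules over $S$, and $D = d_1 \cdots d_n$. For Weyl groups, the relation between this product and $|G|$ is due to Kac \cite{K}. We claim no novelty for the linear cases of \ref{regular} and \ref{order}.
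\end{remark}

\section{The dimension of the largest fixed space}

\noindent
For the rest of the paper we work in the setting of Theorem \ref{main}, and we put $a = \dim (J/\gm J)^\gamma$. For $h \in G\gamma$, the semisimple part $h'$ of $h$ again lies in $G\gamma$, because $\langle G,\gamma \rangle/G$ has order prime to $p$. Moreover $V^h \subseteq V^{h'}$. So it is enough to consider elements of the coset of order prime to $p$. Any such element may play the role of $\gamma$, and $a$ does not change.

\medskip
\noindent
Choose the homogeneous generators $\sigma_j$ of $J$ to be eigenvectors of $\gamma$, with eigenvalues $\epsilon_j$. Exactly $a$ of the $\epsilon_j$ equal $1$.

\begin{claim} \label{zeros}
The $\sigma_j$ with $\epsilon_j = 1$ have no common zero on $V^\gamma$ other than the origin. In particular, $\dim V^\gamma \leq a$.
\end{claim}
\begin{proof}
The other $\sigma_j$ vanish identically on $V^\gamma$, and $J$ is $\gm$-primary.
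\end{proof}

\begin{lemma} \label{dimension}
The largest dimension of a space $V^h$, $h \in G\gamma$, is $a$.
\end{lemma}
\begin{proof}
Call this dimension $e$. By Claim \ref{zeros} we have $e \leq a$.

The fixed locus of $\gamma$ on $V/G = \Spec S^G$ is the image of $\bigcup_h V^h$, so it has dimension $e$. It is defined by the ideal of $S^G$ generated by the eigenvectors of $\gamma$ with eigenvalue other than $1$. Take finitely many homogeneous eigenvectors of this kind that generate the ideal. Add to them $\gamma$-invariant homogeneous lifts of a homogeneous system of parameters of the quotient ring. We obtain $f_1, \ldots, f_m \in S^G$, of degrees $b_i > 0$ and eigenvalues $\eta_i$, whose only common zero is the origin. Exactly $e$ of the $\eta_i$ equal $1$.

The operators $\Delta_s$ are $S^G$-linear, so the Koszul complex of $f_1, \ldots, f_m$ on $S$ is a complex of $\Delta$-modules. It is graded, it carries an action of $\gamma$, and its homology is finite dimensional. By Lemma \ref{free}, each layer $M$ of the $J$-adic filtration of the homology is isomorphic to $S/J \otimes_k M/\gm M$ as a graded representation of $\langle \gamma \rangle$.

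Let $\chi(t)$ be the graded Brauer character of $\gamma$ on $S$, and denote Brauer lifts by a hat. The character of $S/J$ is $\chi(t) \prod_j (1 - \hat\epsilon_j t^{d_j})$. The Euler characteristic of the Koszul complex is $\chi(t) \prod_i (1 - \hat\eta_i t^{b_i})$. We conclude that:
\[ \prod_j (1 - \hat\epsilon_j t^{d_j}) \quad \text{divides} \quad \prod_i (1 - \hat\eta_i t^{b_i}) \quad \text{in } \C[t]. \]
Comparing orders of vanishing at $t=1$ gives $a \leq e$.
\end{proof}

\section{The algebra $Z$ and the Hopf algebra $A$}

\noindent
When $S^G$ is polynomial, the algebra $S \otimes_{S^G} S$ is free over $S$. We now construct a substitute $Z$ that is always free. It is the dual of the nil Hecke ring of Kostant and Kumar \cite{KK}, with the Weyl group replaced by a free monoid. Its basis is given by the analog of Billey's formula \cite{Bi}.

\medskip
\noindent
A {\em word} is a finite sequence $x = s_1 \ldots s_m$ of reflections in $G$. We write $|x| = m$ for its length, $\bar x \in G$ for its product, and $\varnothing$ for the empty word. Consider the ring of all functions from the set of words to the fraction field of $S$. For $f \in S$, and a function $\varphi$, define:
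\[ \lambda(f)(x) = f, \qquad \rho(f)(x) = \bar x(f), \qquad (\partial_s \varphi)(x) = \frac{\varphi(xs) - \varphi(x)}{\bar x(\alpha_s)}. \]
Then $\lambda$ and $\rho$ are ring homomorphisms that agree on $S^G$. The operator $\partial_s$ is $\lambda(S)$-linear, it satisfies $\partial_s \rho = \rho \Delta_s$, and:
\begin{equation} \label{leibniz}
\partial_s(\varphi\psi) = (\partial_s\varphi)\, \psi + \varphi \, (\partial_s \psi) + \rho(\alpha_s) (\partial_s \varphi)(\partial_s \psi).
\end{equation}

\noindent
Take noncommuting variables $u_s$, commuting with $S$, and let $u_y$ be the monomial corresponding to a word $y$. Define functions $\xi^y$ by setting, for $x = s_1 \ldots s_m$:
\begin{equation} \label{billey}
\sum_y \xi^y(x)\, u_y = (1 + \beta_1 u_{s_1}) \cdots (1 + \beta_m u_{s_m}), \qquad \beta_j = s_1 \cdots s_{j-1}(\alpha_{s_j}).
\end{equation}
We see that $\xi^\varnothing = 1$ and that $\xi^y(\varnothing) = 0$ for $y \neq \varnothing$. Also $\partial_s \xi^{ys} = \xi^y$, while $\partial_s \xi^y = 0$ if $y$ does not end in $s$. So the coefficient $f_y$ in a finite sum $\varphi = \sum \lambda(f_y) \xi^y$ is recovered as:
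\begin{equation} \label{coeff}
f_{s_1 \ldots s_m} = (\partial_{s_1} \cdots \partial_{s_m} \varphi)(\varnothing).
\end{equation}
Let $Z$ be the free $\lambda(S)$-module spanned by the $\xi^y$, graded by giving $\xi^y$ the degree $|y|$. Each $Z_m$ is finite dimensional, and $Z_0 = k$.

\begin{claim}
$Z$ is a graded ring containing $\rho(S)$.
\end{claim}
\begin{proof}
First we show that a function $\varphi$ lies in $Z_m$ if it takes values in $S_m$, and $\partial_s \varphi \in Z_{m-1}$ for all $s$. Write $\partial_s \varphi = \sum_y \lambda(f_{ys}) \xi^y$. Then the function
\[ \varphi - \lambda(\varphi(\varnothing)) - \sum_{y,s} \lambda(f_{ys}) \, \xi^{ys} \]
is killed by every $\partial_s$, so it is constant. It vanishes at $\varnothing$, so it is zero.

This criterion gives $\rho(S_m) \subseteq Z_m$ by induction on $m$. Together with (\ref{leibniz}), it gives $Z_i Z_j \subseteq Z_{i+j}$ by induction on $i+j$.
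\end{proof}

\noindent
Define the quotient algebras:
\[ H = Z/\lambda(\gm) Z, \qquad A = H/\rho(\gm) H. \]
The following two results have known counterparts for the cohomology of a Kac-Moody flag variety. There the freeness is due to Kac \cite{K}. The coproduct is due to Peterson, and the corresponding statement on Hopf algebras is proved by Kitchloo \cite[Section 8]{Ki}.

\begin{claim} \label{Hfree}
The map $\rho$ makes $H$ a free module over $S/J$.
\end{claim}
\begin{proof}
By (\ref{leibniz}), the operators $\partial_s$ make $H$ a $\Delta$-module via $\rho$. If $f \in J$, then (\ref{coeff}) shows that all the coefficients of $\rho(f)$ lie in $\gm$. So $J$ annihilates $H$, and Lemma \ref{free} applies.
\end{proof}

\begin{lemma} \label{hopf}
$A$ is a connected graded commutative Hopf algebra, with coproduct $\xi^y \mapsto \sum_{y = y'y''} \xi^{y'} \otimes \xi^{y''}$.
\end{lemma}
\begin{proof}
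Form $Z \otimes_S Z$, where $S$ acts by $\rho$ on the first factor and by $\lambda$ on the second. Map this ring to the ring of functions on pairs of words by:
\[ (\varphi \otimes \psi)(x,x') = \varphi(x) \cdot \bar x(\psi(x')). \]
This homomorphism is injective. Indeed, if $\sum_y \varphi_y \otimes \xi^y$ maps to zero, then fixing $x$ and using the independence of the $\xi^y$ gives $\varphi_y(x) = 0$ for all $y$.

By (\ref{billey}), the function $(x,x') \mapsto \xi^y(xx')$ is the image of $\sum_{y=y'y''} \xi^{y'} \otimes \xi^{y''}$. So concatenation of words defines a ring homomorphism $Z \rightarrow Z \otimes_S Z$. It sends $\lambda(f)$ to $\lambda(f) \otimes 1$ and $\rho(f)$ to $1 \otimes \rho(f)$, and therefore induces a ring homomorphism $A \rightarrow A \otimes_k A$. The formula shows that this map is coassociative and counital. A connected graded bialgebra is a Hopf algebra.
\end{proof}

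\begin{claim} \label{borel}
Let $\theta$ be a graded algebra automorphism of $A$ that is diagonalizable in each degree. Then there are homogeneous eigenvectors $y_i$, finitely many in each degree, such that:
\[ A = \bigotimes_i k[y_i]/(y_i^{q_i}). \]
Here each $q_i$ is either a power of $p$, or $\infty$, in which case there is no relation.
\end{claim}
\begin{proof}
Borel's theorem \cite[Theorem 7.11]{MM} says that a connected commutative Hopf algebra of finite type, evenly graded over a perfect field of characteristic $p$, has such a presentation. We apply it to $A$ after doubling degrees. It remains to make the generators eigenvectors.

Let $A_+$ be the augmentation ideal. For a power $q$ of $p$, the set $A[q] = \{ z \in A_+ \, | \, z^q = 0 \}$ is a graded ideal preserved by $\theta$. Expanding in monomials shows that its image in $A_+/A_+^2$ is spanned by the $y_i$ with $q_i \leq q$. Choose a homogeneous eigenbasis of $A_+/A_+^2$ adapted to this filtration. Lift each basis vector to a homogeneous eigenvector in the corresponding $A[q]$, or in $A_+$ if there is none. These lifts generate $A$. They have the same degrees as the $y_i$ and satisfy the same relations, so by counting dimensions they satisfy no others.
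\end{proof}

\section{Fixed points and the conjugacy of eigenspaces}

\noindent
By Lemma \ref{dimension}, we may assume from now on that $\gamma$ has been chosen in its coset, of order prime to $p$, with $\dim V^\gamma = a$. We set $E = V^\gamma$.

\medskip
\noindent
If $\theta$ is an automorphism of a ring $P$, let $P_\theta$ be the quotient of $P$ by the ideal generated by all $\theta(z) - z$. Geometrically, this is the fixed point scheme. The following theorem is the main step of our argument.

\begin{thm} \label{flat}
Let $\theta$ be a graded algebra automorphism of $Z$, diagonalizable in each degree. Assume that $\theta \rho = \rho \gamma$, and that $\theta \lambda = \lambda \gamma'$ for some semisimple $\gamma' \in \GL(V)$. Then $\lambda$ makes $Z_\theta$ a nonzero free module over $k[V^{\gamma'}]$.
\end{thm}
\begin{proof}
The automorphism $\theta$ acts on $A$. Choose generators $y_i$ as in Claim \ref{borel}, with eigenvalues $\eta_i$, and lift them to homogeneous eigenvectors in $Z$. Together with $\lambda$ and $\rho$, the lifts define a graded equivariant surjection:
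\[ P = S \otimes S \otimes k[Y_1, Y_2, \ldots] \longrightarrow Z. \]
Here $\theta$ acts on the two copies of $S$ by $\gamma'$ and $\gamma$ respectively, and on $Y_i$ by $\eta_i$.

We find generators for the kernel in two steps, using the graded Nakayama lemma each time. By Claim \ref{Hfree}, the kernel of $(S/J)[Y] \rightarrow H$, tensored with $k$ over $S/J$, is the kernel of $k[Y] \rightarrow A$. So the kernel of $S[Y] \rightarrow H$ is generated by the $\sigma_j$, together with elements:
\[ r_i \in Y_i^{q_i} + \gm \, S[Y], \qquad q_i < \infty. \]
Since $Z$ is free over $\lambda(S)$, the same reasoning shows that these elements lift to generators $\tilde\sigma_j$, $\tilde r_i$ of the kernel of $P \rightarrow Z$. As $\theta$ is diagonalizable, all lifts may be chosen to be homogeneous eigenvectors. Their eigenvalues are $\epsilon_j$ and $\eta_i^{q_i}$.

Now $q_i$ is a power of $p$, so $\eta_i^{q_i} = 1$ only if $\eta_i = 1$. An eigenvector with eigenvalue other than $1$ maps to zero in $P_\theta$. Therefore $Z_\theta$ is the quotient of the polynomial ring
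\[ P_\theta = k[V^{\gamma'}] \otimes k[E] \otimes k[\, Y_i \, | \, \eta_i = 1] \]
by the $a$ elements $\tilde\sigma_j$ with $\epsilon_j = 1$, and the $\tilde r_i$ with $\eta_i = 1$ and $q_i < \infty$.

Let $F$ be a finite set of such indices $i$. Consider the linear coordinates on $V^{\gamma'}$, these $a$ elements $\tilde\sigma_j$, and the $\tilde r_i$ with $i \in F$. They involve only finitely many variables. At a common zero, the component in $V^{\gamma'}$ is zero. By Claim \ref{zeros} the component in $E$ is then zero, and hence $Y_i = 0$ for $i \in F$. So the zero locus has codimension:
\[ \dim V^{\gamma'} + \dim E + |F|. \]
Since $\dim E = a$, this is the number of equations. These homogeneous elements therefore form a regular sequence, in any order.

Only finitely many $\tilde r_i$ lie below a given degree. It follows that the coordinates on $V^{\gamma'}$ form a regular sequence on $Z_\theta$. A nonnegatively graded module with this property is free. It is nonzero because its part of degree zero is $k$.
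\end{proof}

\noindent
We need two kinds of automorphisms of $Z$. First let $h \in \GL(V)$ normalize $G$. For a word $x$, let $h^{-1}xh$ be the word obtained by conjugating each letter, and set:
\[ (h_* \varphi)(x) = h\big( \varphi(h^{-1} x h) \big). \]
Then $h_* \lambda = \lambda h$ and $h_* \rho = \rho h$. By (\ref{billey}), $h_*$ permutes the $\xi^y$ up to scalars. So this is an action of the normalizer of $G$ on the graded algebra $Z$.

\medskip
\noindent
Next, for a reflection $s$, set $(\tau_s \varphi)(x) = \varphi(xs)$. Since $\tau_s \varphi = \varphi + \rho(\alpha_s) \partial_s \varphi$, this is a graded ring endomorphism of $Z$ that induces the identity on $A$. It satisfies $\tau_s \lambda = \lambda$ and $\tau_s \rho = \rho s$. Hence it is surjective, and so bijective in each degree.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\gamma' \in G\gamma$ have order prime to $p$. It is enough to show that $V^{\gamma'} \subseteq gE$ for some $g \in G$.

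Write $\gamma = s_1 \cdots s_m \gamma'$ with reflections $s_i \in G$, and put $\theta_0 = \tau_{s_1} \cdots \tau_{s_m} \gamma'_*$. Then $\theta_0 \lambda = \lambda \gamma'$ and $\theta_0 \rho = \rho \gamma$. Let $\theta$ be the semisimple part of $\theta_0$, taken in each degree. The Jordan decomposition is compatible with tensor products and with intertwining maps. So $\theta$ is an algebra automorphism satisfying the same two identities.

By Theorem \ref{flat}, the map $\lambda : k[V^{\gamma'}] \rightarrow Z_\theta$ is injective. If $f \in S^G$ vanishes on $E$, then $\lambda(f) = \rho(f)$ is zero in $Z_\theta$, and so $f$ vanishes on $V^{\gamma'}$. The image of $E$ in $V/G$ is closed, so $V^{\gamma'} \subseteq \bigcup_g gE$. Being irreducible, $V^{\gamma'}$ lies in one of the spaces $gE$.
\end{proof}

\section{On the normalizer of a maximal eigenspace}

\noindent
By part (a), it suffices to prove the rest of Theorem \ref{main} for $E = V^\gamma$. Take $\theta = \gamma_*$, which has order prime to $p$. By Theorem \ref{flat}, the ring $Z_\theta$ is free over $k[E]$ via $\lambda$. The homomorphisms $\lambda$ and $\rho$ give a morphism:
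\[ \pi : \Spec Z_\theta \longrightarrow E \times E. \]
The next two lemmas determine its image. For $w \in N/C$, let $\Gamma_w \subset E \times E$ be the graph of $w$.

\begin{lemma} \label{upper}
The image of $\pi$ is contained in $\bigcup_{w \in N/C} \Gamma_w$.
\end{lemma}
\begin{proof}
The union is closed, so we need only consider a minimal prime of $Z_\theta$. By flatness, it lies over the generic point of the first factor $E$. Since $\lambda$ and $\rho$ agree on $S^G$, its image lies on the graph of some $g \in G$. So $g$ takes the generic point of $E$ into $E$, which means that $g \in N$.
\end{proof}

\begin{lemma} \label{lift}
If $v, v' \in E$ are conjugate under $G$, then $(v,v')$ is in the image of $\pi$.
\end{lemma}
\begin{proof}
For $z \in Gv$, let $X_z$ be the set of words $x$ with $\bar x^{-1} v = z$. It is nonempty. A word $x \in X_z$ gives a homomorphism:
\[ e_x : Z \longrightarrow k, \qquad e_x(\varphi) = \varphi(x)(v). \]
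The composite $e_x \lambda$ is evaluation at $v$, and $e_x \rho$ is evaluation at $z$. Since $\gamma$ fixes $v$, we have $e_x \theta = e_{\gamma^{-1} x \gamma}$.

Fix $m \geq 0$. We will find $x \in X_{v'}$ such that $e_x \theta = e_x$ in degrees at most $m$. Let $U$ be the group of elements with constant term $1$ in the quotient of $k\langle u_s \rangle$ by the monomials of length greater than $m$. For $z \in Gv$, put:
\[ c_z(x) = \sum_{|y| \leq m} \xi^y(x)(z) \, u_y \in U. \]
Formula (\ref{billey}) gives the cocycle identity:
\[ c_z(xx') = c_z(x) \, c_{\bar x^{-1} z}(x'). \]
It also shows that all the $c_z(x)$ lie in the subgroup generated by the finitely many elements $1 + \alpha_s(z) u_s$, $z \in Gv$. As $U$ is nilpotent and its exponent is a power of $p$, this subgroup is a finite $p$-group.

The set $T = c_v(X_v)$ is closed under products, so it is a finite $p$-group. We claim that $T' = c_v(X_{v'})$ is a coset of $T$. The cocycle identity gives $TT' \subseteq T'$. If $x_0$ is a word with $\bar x_0^{-1} v' = v$, it also gives $T' c_{v'}(x_0) \subseteq T$. The claim follows.

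Define scalars $b_s$ by $\gamma^{-1}(\alpha_s) = b_s \, \alpha_{\gamma^{-1} s \gamma}$. The substitution $u_s \mapsto b_s^{-1} u_{\gamma^{-1} s \gamma}$ induces an automorphism $\mu$ of $U$, whose order divides that of $\gamma$. By (\ref{billey}):
\[ c_v(\gamma^{-1} x \gamma) = \mu(c_v(x)). \]
Since $\gamma$ fixes $v$ and $v'$, the automorphism $\mu$ preserves $T$ and $T'$. When a group of order prime to $p$ acts on a finite $p$-group, every invariant coset of an invariant subgroup contains a fixed element \cite[Section 3E]{I}. Hence there is $x \in X_{v'}$ with $c_v(\gamma^{-1} x \gamma) = c_v(x)$. For this word, $e_x \theta = e_x$ in degrees at most $m$.

Finally, let $\gm_v, \gm_{v'} \subset S$ be the ideals of the two points. Consider the ideal of $Z$ generated by $\lambda(\gm_v)$, by $\rho(\gm_{v'})$, and by all $\theta(\varphi) - \varphi$. Any finite set of these generators is killed by one of the homomorphisms just constructed. So the ideal is proper, and the fiber of $\pi$ over $(v,v')$ is nonempty.
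\end{proof}

\noindent
We obtain the reflections from connectedness in codimension one. This is the principle behind Hartshorne's theorem \cite{H}, which Dufresne \cite{D} applied in a similar way to the union of the graphs of a linear group.

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Part (b) is immediate from Lemmas \ref{upper} and \ref{lift}.

For (c), let $W \subseteq N/C$ be the subgroup generated by reflections, and suppose that it is proper. For $w \notin W$, the space $E^w$ has codimension at least two in $E$. Let $\Omega \subset E$ be the complement of the union of these spaces, and put $Y = \pi^{-1}(\Omega \times E)$.

The closed sets $\bigcup_{w \in W} \Gamma_w$ and $\bigcup_{w \notin W} \Gamma_w$ do not meet inside $\Omega \times E$. Their preimages cover $Y$ by Lemma \ref{upper}, and both meet $Y$ by Lemma \ref{lift}. So $Y$ is disconnected.

On the other hand, every regular function on $\Omega$ extends to $E$. Since $Z_\theta$ is a free $k[E]$-module, the ring of global functions on $Y$ is $Z_\theta$ itself. This ring is nonnegatively graded with $k$ in degree zero, so its only idempotents are $0$ and $1$. This is a contradiction.
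\end{proof}

\begin{proof}[Proof of Theorem \ref{springer}]
Apply Theorem \ref{main} to the coset of the scalar $\zeta^{-1}$, which acts on $\sigma_i$ by $\zeta^{d_i}$. This gives the first two assertions.

For $m$ prime to $p$, let $\bar a(m)$ be the number of degrees of $N/C$ divisible by $m$. Let $l$ be the least common multiple of $d$ and $m$, and let $\eta, \omega \in k^\times$ have orders $m$ and $l$. For $v \in E$, the scalars $t \in k^\times$ with $tv \in Gv$ form a group containing $\zeta$. So $\omega v \in Gv$ if and only if $\eta v \in Gv$. By Theorem \ref{main}(b), this holds if and only if $\eta v \in Nv$. In other words:
\[ E \cap \bigcup_{g \in G} V(g,\omega) = \bigcup_{w \in N/C} E(w,\eta). \]
Each $V(g,\omega)$ lies in a $\zeta$-eigenspace of a power of $g$, so it has a conjugate inside $E$. The left side therefore has dimension $a(l)$. The right side has dimension $\bar a(m)$, by the first assertion applied to $N/C$.

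Thus $\bar a(m)$ is the number of $d_i$ divisible by both $d$ and $m$. The $p'$-parts of a finite family of positive integers are determined by the number of its members divisible by each $m$ prime to $p$. This proves the assertion about degrees. The last assertion follows from Corollary \ref{order} applied to $N/C$.
\end{proof}

\section{Regular elements and cyclic sieving}

\noindent
In this section we prove Corollary \ref{sieving}. Fix a $\zeta$-regular element $c$, and a nonzero vector $v \in V(c,\zeta)$ with trivial stabilizer.

\begin{proof}[Proof of Corollary \ref{sieving}(a)]
If $V(g,\zeta)$ contains $v$, then $g^{-1}c$ fixes $v$, so $g = c$. Hence $E = V(c,\zeta)$ is maximal, and $c$ is the only element of $G$ that acts on $E$ by $\zeta$. It follows that $N$ is the centralizer of $c$, and that conjugacy of the eigenspaces implies conjugacy of the $\zeta$-regular elements. Since $C$ is trivial, Theorem \ref{springer} gives the result.
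\end{proof}

\begin{proof}[Proof of Corollary \ref{sieving}(b)]
Put $R = S^G$, and choose Brauer lifts so that $\zeta$ lifts to $\hat\zeta$. Let $X \subseteq V/G$ be the fixed locus of the scalar $\zeta$. By Theorem \ref{springer} it is the image of $E$, so it is irreducible of dimension $a(d)$. It contains the image $\bar v$ of $v$.

Let $M \neq 0$ be a finitely generated graded $R$-module, and let $e = \dim (X \cap \Supp M)$. The set $X$ is cut out by finitely many homogeneous elements of degree not divisible by $d$. After adding $e$ homogeneous elements of degree divisible by $d$, we get a subalgebra over which $M$ is finite. So the pole of $\Hilb(M,t)$ at $\hat\zeta$ has order at most $e$. In particular, if $\bar v \notin \Supp M$, then this order is less than $a(d)$.

Now suppose that $M$ is free near $\bar v$. Choose homogeneous elements of $M$, of degrees $b_1, \ldots, b_r$, that give a basis of the fiber at $\bar v$. They define a map from a graded free module to $M$, whose kernel and cokernel vanish near $\bar v$. Therefore:
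\begin{equation} \label{pole}
\Hilb(M,t) = \Big( \sum_j t^{b_j} \Big) \Hilb(R,t) + Q(t),
\end{equation}
where $Q$ has a pole of order less than $a(d)$ at $\hat\zeta$.

The map $V \rightarrow V/G$ is a $G$-torsor near $\bar v$. So (\ref{pole}) applies to $S^L$, and also to each eigenspace of $c$ on $S$. A linear combination of the Hilbert series of these eigenspaces is the graded Brauer character of $c$ on $S$, which has a pole of order $\dim V(c,\zeta) = a(d)$ at $\hat\zeta$. So the pole of $\Hilb(R,t)$ at $\hat\zeta$ has order exactly $a(d)$.

Take $M = S^L$ in (\ref{pole}) and divide by $\Hilb(R,t)$. The value at $\hat\zeta$ is $\sum_j \hat\zeta^{\,b_j}$. The fiber of $S^L$ at $\bar v$ is the space of functions on $L \backslash Gv$, and this sum is the Brauer character of the operator induced on it by scaling by $\zeta$. Since $\zeta gv = gcv$, that operator comes from the permutation of $L \backslash G$ given by $c$. So the sum is the number of fixed points.
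\end{proof}

\section{The example of the symmetric group}

\noindent
Let $p \geq 5$, and let $G$ be the group of permutations of the set $\F_p$. Let $V$ be the space of functions $\F_p \rightarrow k$ modulo constants. Transpositions act on $V$ as reflections. For $d>1$ prime to $p$, the largest $\zeta$-eigenspace has dimension $\lfloor (p-1)/d \rfloor$, and comes from a product of disjoint $d$-cycles. By Theorem \ref{springer}, the $p'$-parts of the degrees of $G$ are therefore $1, 2, \ldots, p-1$.

\medskip
\noindent
Let $v \in V$ be the class of the inclusion $\F_p \subset k$. Its stabilizer is the group of translations, which has order $p$. A nontrivial translation acts on $V$ as a single Jordan block of size $p-1$, so it is not a reflection. The index in Corollary \ref{linear} is thus equal to $p$. By Serre's theorem \cite{Se} on stabilizers, $S^G$ is not a polynomial algebra.

\medskip
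\noindent
Take $d = p-1$. The line $E = kv$ is a maximal $\zeta$-eigenspace. Its setwise stabilizer $N$ is the affine group of $\F_p$, and $C$ is the group of translations. The quotient $N/C = \F_p^\times$ acts on $E$ as the reflection group of degree $p-1$, in agreement with Theorem \ref{springer}.

\end{document}
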